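\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\mathbb P}

\title{The Optimal Log-Concavity Margin for Large Well-Covered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Levit proved that well-covered forests have strictly log-concave
independence sequences, and that these sequences need not be
ultra-log-concave. We determine the largest possible failure of
ultra-log-concavity. For every sufficiently large independence number
$m$, it is the factor $1+(32m-417)/(32m-75)^2$, attained only by the star
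corona at index five. For every $m$, the failure at index $j$ is at most
$1+1/(m+j)$, even when the base vertices carry arbitrary marks in
$[0,1]$. The proofs use a covariance inequality for weighted forests, an
averaged local-to-global principle, and a nearly binomial bound on the
hard-core variance. For bipartite bases, even unimodality can fail.
\end{abstract}

\section{Introduction}
Let $i_j(G)$ be the number of independent $j$-sets of a finite simple
graph $G$, and let $I(G;x)=\sum_ji_j(G)x^j$. The graph is \emph{well
covered} if every maximal independent set has size $\alpha(G)$. The corona
$H\circ K_1$ is obtained by giving each vertex of $H$ a new pendant
neighbor.

Levit~\cite[Theorem 1.1]{L} showed that a well-covered forest $F$ with
$\alpha(F)=m$ satisfies
\begin{equation}\label{eq:levit}
 \frac{i_j(F)^2}{i_{j-1}(F)i_{j+1}(F)}>\frac{m-j+1}{m-j}
 \qquad(1\le j<m).
\end{equation}
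Ultra-log-concavity would put a second factor $(j+1)/j$ on the right. It
holds for $j\le3$ and can fail at each $j\ge4$~\cite[Theorem 4.10]{L}.
The optimal finite-size margin is left as a question in~\cite{L}. We show
that almost all of the second factor can be recovered. Put
\begin{equation}\label{eq:defect}
 T_j=\frac{i_j(F)}{\binom mj},\qquad
 \Delta_j=\frac{T_{j-1}T_{j+1}}{T_j^2}-1,
\end{equation}
so that ultra-log-concavity at $j$ means $\Delta_j\le0$.

\begin{theorem}[The exact margin]\label{thm:exact}
There is an absolute constant $m_0$ such that every well-covered forest
$F$ with $m=\alpha(F)\ge m_0$ satisfies
\[
 \Delta_j\le\Delta^*(m):=\frac{32m-417}{(32m-75)^2}\qquad(1\le j<m).
\]
Equality holds exactly when $F=K_{1,m-1}\circ K_1$ and $j=5$. In
particular,
\[
 \frac{i_j(F)^2}{i_{j-1}(F)i_{j+1}(F)}>
 \frac{m-j+1}{m-j}\cdot\frac{j+1}{j}\cdot\frac{32m}{32m+1},
\]
and $32$ cannot be replaced by a larger constant.
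\end{theorem}

A bound of the same order holds with no threshold, and it allows weights.
Given marks $\theta_v$, write $\theta^S=\prod_{v\in S}\theta_v$.

\begin{theorem}[Every order and arbitrary marks]\label{thm:all}
Let $H$ be a forest of order $m$ with marks $0\le\theta_v\le1$, and put
\[
 \sum_{j=0}^mB_jx^j=\sum_{S\text{ independent in }H}
 \theta^Sx^{|S|}(1+x)^{m-|S|}.
\]
Then
\begin{equation}\label{eq:all}
 \frac{B_j^2}{B_{j-1}B_{j+1}}\ge
 \frac{m-j+1}{m-j}\cdot\frac{j+1}{j}\cdot\frac{m+j}{m+j+1}
 \qquad(1\le j<m).
\end{equation}
In particular, every well-covered forest satisfies $\Delta_j\le1/(m+j)$.
\end{theorem}

The last two factors in \eqref{eq:all} multiply to
$1+1/(j+j(j+1)/m)\ge1+1/(2j)$. The best universal refinement of
\eqref{eq:levit} in~\cite[Corollary 4.7]{L} has instead the factor
$1+1/(j+(m-\frac{j+1}2)^2)$, which is never larger and is $1+O(m^{-2})$.
The weighted result~\cite[Corollary 6.4]{L} assumes that the marks differ
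by a ratio of at most $4/3$. Theorem~\ref{thm:all} removes that
assumption.

We also strengthen the variance inequality behind \eqref{eq:levit}. The
\emph{hard-core law} with activities $\theta_v$ gives an independent set
$S$ probability proportional to $\theta^S$. Write $K=|S|$.

\begin{theorem}[Nearly binomial variance]\label{thm:variance}
On a forest of order $n\ge1$ at common activity $0<t\le1$, with
$\mu=\E K$,
\[
 \Var K\le\mu\Bigl(1-\frac\mu n\Bigr)+\frac3{25}\,\frac{t\mu}{(1+t)^3}
 \le\mu-\frac{22}{25}\,\frac{\mu^2}{n}.
\]
\end{theorem}

At fixed $t$, the deficit $\mu-\Var K$ is therefore linear in $n$. On
trees, the lower bounds for this deficit
in~\cite[Corollaries 3.3 and 3.4]{L} remain bounded as $n$ grows.

\paragraph{Relation to earlier work.}
The closest work is~\cite{L}. We take from it the moment identity
\eqref{eq:moment}, the star-corona calculation, and the idea of carrying a
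rooted quadratic bound together with a bound for the root-deleted forest.
Our treatment of isolated vertices is a quantitative form
of~\cite[Lemma 4.9]{L}.

For general forests, Fang, Lu, Nevo, Yao, and Zheng~\cite{FLNYZ} proved
unimodality at large order. Computer-assisted proofs for all orders were
given by Zhang and Li and by Li, Vallier, and Zhang; see~\cite{LVZ}.
Levit~\cite{LB} proved log-concavity through index $17\alpha/25$ at large
order. The martingale expansion used below appears in~\cite{LB,LVZ}.
The normal limit in Lemma~\ref{lem:clt} is known~\cite{FLNYZ,LB}, and our
short proof has the same structure as that in~\cite[Section 3]{LB}.

When its local constants are all equal, Lemma~\ref{lem:flow} is the
local-to-global principle underlying the proofs of Mason's
conjecture~\cite{ALOV,BH}; see also~\cite{CP}. We need a version in which
the constants are averaged, and we prove it with an electrical flow.
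Lorentzian methods were applied to other tree families in~\cite{BeH,LT}.
Lemma~\ref{lem:cov} is a bound of spectral-independence type, in the line
of~\cite{EHSV,CYYZ}, with the particular diagonal and rank-one terms that
the transfer requires. Identity \eqref{eq:bochner} is a Bochner identity
of the kind developed in~\cite{BCDP}; see~\cite{CW} for related
hard-core variance bounds.

\paragraph{Organization and scope.}
Sections~\ref{sec:corona}--\ref{sec:transfer} prove Theorem~\ref{thm:all}.
Section~\ref{sec:variance} proves Theorem~\ref{thm:variance}, and
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.
Section~\ref{sec:limits} treats bipartite bases. The threshold $m_0$ comes
from a compactness argument and is not computed. Below it, we prove
Theorem~\ref{thm:all} but not the constant $32$. No step relies on a
computer.

\section{Coronas and completion laws}\label{sec:corona}
Let $H$, $\theta$, and $B_j$ be as in Theorem~\ref{thm:all}. For
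$U\subseteq V(H)$, let $Z(U)$ be the sum of $\theta^S$ over independent
sets $S\subseteq U$. Then
\begin{equation}\label{eq:subsets}
 B_j=\sum_S\theta^S\binom{m-|S|}{j-|S|}=\sum_{|U|=j}Z(U).
\end{equation}
It is classical that a well-covered forest has the form
$F=(H_0\circ K_1)\sqcup sK_1$ for a forest $H_0$, with
$\alpha(F)=m=|V(H_0)|+s$ and $I(F;x)=(1+x)^mI(H_0;x/(1+x))$;
see~\cite{LM04} or~\cite[Lemma 2.2]{L}. Thus $i_j(F)=B_j$ for
$H=H_0\sqcup sK_1$, with mark $1$ on $H_0$ and mark $0$ elsewhere.

The number $T_j$ is the average of $Z(U)$ over $j$-sets $U$. Since
$Z(U)\le Z(U+v)\le2Z(U)$,
\begin{equation}\label{eq:growth}
 T_{j-1}\le T_j\le2T_{j-1}.
\end{equation}
Put $r=j+1$. The \emph{completion law} $\nu$ gives $S$ probability
proportional to $\theta^S\binom{m-|S|}{r-|S|}$. Writing $(x)_k$ for a
falling factorial, \eqref{eq:subsets} gives
$T_{r-k}/T_r=\E_\nu(r-K)_k/(r)_k$. Taking $k=1,2$, we obtain
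\begin{equation}\label{eq:moment}
 r(r-1)\Delta_j=\frac{\Var_\nu K-rp(1-p)}{(1-p)^2},
 \qquad p=\frac{\E_\nu K}{r}.
\end{equation}

The star corona has independence polynomial
$(1+x)(1+2x)^{m-1}+x(1+x)^{m-1}$. Hence $mT_j=2^{j-1}(2m-j)+j$, and
\begin{equation}\label{eq:star}
 \Delta_4=\frac{8m-109}{(16m-28)^2},\qquad \Delta_5=\Delta^*(m).
\end{equation}
Here $32m\Delta_4=1-\frac{81}{8m}+O(m^{-2})$ and
$32m\Delta_5=1-\frac{267}{32m}+O(m^{-2})$, so $\Delta_4<\Delta_5$ for
large $m$.

\section{A covariance inequality for weighted forests}\label{sec:cov}
A rooted forest has one root in each component. We write
$x_+=\max\{x,0\}$.

\begin{lemma}[Covariance bound]\label{lem:cov}
Give a nonempty rooted forest $G$ the hard-core law with activities in
$(0,1]$. Let $p_v=\Prob(v\in S)$, let $D_v$ be the number of children of
$v$, and put
\[
 \Xi=|V(G)|+\sum_v(1-p_v)D_v.
\]
For all real $\psi_v$, the statistic $\Psi=\sum_{v\in S}\psi_v$ satisfies
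\begin{equation}\label{eq:cov}
 \Var\Psi\le\sum_v(1-p_v)\psi_v^2
 -\frac1\Xi\Bigl(\sum_v(1-p_v)\psi_v\Bigr)^2.
\end{equation}
\end{lemma}
\begin{proof}
Define
\[
 \Phi=\E\sum_v\Bigl[\mathbf1_{v\notin S}\bigl((\psi_v-1)^2+D_v\bigr)
 +\mathbf1_{v\in S}\Bigr]-\Var\Psi .
\]
It suffices to show that $\Phi\ge0$ for all $\psi$. Indeed, replacing
$\psi$ by $s\psi$ then gives a nonnegative quadratic in $s$, and
\eqref{eq:cov} is its discriminant condition. Since $\Phi$ is additive
over components, assume that $G$ is a tree with root $o$.

Put $q=p_o$ and $\omega=q/(1-q)\le1$, and let
\[
 \delta=\E[\Psi\mid o\in S]-\E[\Psi\mid o\notin S],\qquad y=(1-q)\delta.
\]
Let $\Phi^0$ be $\Phi$ computed under the law conditioned on $o\notin S$.
We prove by induction on the order that
\begin{enumerate}
\item[(a)] $\Phi\ge\omega(y-1)_+^2$;
\item[(b)] $\Phi+1\ge\omega y^2$ if $y\le0$;
\item[(c)] $\Phi^0\ge q(\delta-1)^2$ and $\Phi^0\ge\frac32q(\delta-1)_+^2$.
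\end{enumerate}
For one vertex, $\Phi=(y-1)^2$ and $\Phi^0=(\delta-1)^2$, so all three
hold.

Otherwise, use the subscript $i$ for the quantities of the child trees,
each under its own hard-core law. Put
\[
 M_i=q_i\delta_i=\omega_iy_i,\quad u=\sum_iM_i,\quad
 \rho=\sum_i\omega_i,\quad Q=\sum_iq_i,\quad P=\frac1\omega=e^L.
\]
The odds recursion gives $P\ge\prod_i(1+\omega_i)$. Consequently
\begin{equation}\label{eq:P}
 P\ge1+\rho,\qquad P\ge2\rho,\qquad L\ge\rho\log2,\qquad L\ge Q,\qquad
 3L\ge\rho+2Q.
\end{equation}
The second bound holds because $\prod_i(1+\omega_i)-2\rho$ is multiaffine
and nonnegative at the vertices of the unit cube. The last uses
$3\log(1+x)\ge x+2x/(1+x)$ on $[0,1]$, where the difference has
derivative $x(1-x)/(1+x)^2$.

We have $\delta=\psi_o-u$, and the law of total variance gives
\[
 \Phi^0=(\delta+u-1)^2+\sum_i(\Phi_i+1),\qquad
 \Phi=(1-q)\Phi^0+q\Bigl(1+\sum_i\Phi_i^0\Bigr)-q(1-q)\delta^2.
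\]
Completing the square,
\begin{equation}\label{eq:Phi}
 \Phi=(y+u-1)^2+q(\Gamma+2u-u^2),\qquad
 \Gamma=\sum_i\bigl[P(\Phi_i+1)+\Phi_i^0\bigr].
\end{equation}
There are at least $\rho$ children. Hence (a), (b), and Cauchy--Schwarz
give
\begin{equation}\label{eq:children}
 \sum_i(\Phi_i+1)\ge
 \begin{cases}
 (u-\rho)_+^2/\rho+\rho\ \ge\ u^2/(2\rho),&u\ge0,\\
 u^2/\rho,&u\le0.
 \end{cases}
\end{equation}
Minimizing over $u$ yields $\Phi^0\ge(\delta-1)^2/(1+2\rho)$ and
$\Phi^0\ge(\delta-1)_+^2/(1+\rho)$. By \eqref{eq:P}, the number $1/q=1+P$
is at least $1+2\rho$ and at least $\frac32(1+\rho)$. This proves (c).

\emph{Suppose that $u\le0$.} Put $\ell_i=\log(1+\omega_i)$. Every summand
of $\Gamma$ is nonnegative. By (b) and (c), a summand with $M_i<0$ is at
least
\[
 \frac{P+1+\omega_i}{\omega_i}M_i^2-2M_i
 \ge\frac{\sqrt P}{\sinh(\ell_i/2)}M_i^2-2M_i.
\]
Since $\sum_i\sinh(\ell_i/2)\le\sinh(L/2)=(P-1)/(2\sqrt P)$,
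Cauchy--Schwarz gives $\Gamma\ge2Pu^2/(P-1)-2u$. By \eqref{eq:Phi},
\[
 \Phi\ge(y+u-1)^2+\frac{u^2}{P-1}\ge\frac{(y-1)^2}{P},
\]
which implies (a) and (b).

\emph{Suppose that $u>0$.} Then $\Gamma\ge Pu^2/(2\rho)\ge u^2$, so
$\Phi\ge(y+u-1)^2$. This proves (a), and it proves (b) when $u\le1$.

It remains to prove (b) when $x=u-1>0$. By \eqref{eq:children}, (c), and
Cauchy--Schwarz,
\[
 \Gamma+P\ge P\Bigl[\frac{(u-\rho)_+^2}{\rho}+\rho\Bigr]
 +\Bigl[\frac{3(u-Q)_+^2}{2Q}+P\Bigr]
 \ge x^2\Bigl(\frac{P}{\rho A}+\frac3{2QB}\Bigr),
\]
where
\[
 A=1+\frac{(\rho-1)_+^2}{\rho^2},\qquad B=1+\frac{3(Q-1)_+^2}{2QP}.
\]
For $s\ge0$ we have
$(1+s)e^{1+s}\ge e(2s+\frac32s^2+\frac12s^3)\ge9s^2$. Since $P\ge e^Q$,
this gives $B\le7/6$. Also $A\le1+(\rho-1)_+/4$. Therefore
\[
 \tfrac34AB\le\tfrac78+\tfrac7{32}(\rho-1)_+\le1+\frac{\rho^2}{25}
 \le1+\frac{L^2}{12}\le\frac{4\sinh^2(L/2)}{L^2}=\frac{(P-1)^2}{PL^2}.
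\]
Moreover $\rho Q\le(\rho+2Q)^2/8\le9L^2/8$. The arithmetic--geometric mean
inequality now gives
\[
 \Gamma+P\ge2x^2\sqrt{\frac{4P}{3L^2AB}}\ge\frac{2Px^2}{P-1}.
\]
Using \eqref{eq:Phi} and $q(1+P)=1$, we conclude that
$\Phi+1\ge(y+x)^2+x^2/(P-1)\ge y^2/P$.
\end{proof}

\section{Averaged transfer from covariance to coefficients}\label{sec:transfer}

\begin{lemma}[Averaged local-to-global inequality]\label{lem:flow}
Let $w$ be a positive function on the subsets of an $m$-set, put
$W_k=\sum_{|O|=k}w(O)$, and let $0\le n\le m-2$. Suppose that for each
$n$-set $O$ there is $\Lambda(O)>0$ such that, for all real $\psi$,
\begin{equation}\label{eq:local}
 w(O)\sum_{\substack{u,v\notin O\\u\ne v}}w(O+u+v)\psi_u\psi_v
 \le\Lambda(O)\Bigl(\sum_{u\notin O}w(O+u)\psi_u\Bigr)^2,
\end{equation}
where the pairs $(u,v)$ are ordered. Then
\[
 (n+1)W_{n+1}^2\ge(n+2)W_{n+2}\sum_{|O|=n}\frac{w(O)}{\Lambda(O)}.
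\]
\end{lemma}
\begin{proof}
Put $A=(n+2)W_{n+2}/W_{n+1}$. The inclusion graph between $(n+1)$-sets $X$
and $(n+2)$-sets $Y$ is connected. Give the edge $XY$ conductance $w(Y)$.
Place a source $Aw(X)$ at each $X$ and a sink $(n+2)w(Y)$ at each $Y$. The
totals agree, so the Laplace equation has a solution $f$. Thus
$k(X,Y)=f(Y)-f(X)$ satisfies
\begin{equation}\label{eq:flow}
 \sum_{X\subset Y}k(X,Y)=n+2,\qquad
 \sum_{Y\supset X}w(Y)k(X,Y)=Aw(X).
\end{equation}
The first equation and Cauchy--Schwarz give
\[
 \Sigma:=\sum_Yw(Y)\sum_{\substack{X,X'\subset Y\\X\ne X'}}k(X,Y)k(X',Y)
 \le(n+2)(n+1)W_{n+2}.
\]

Now group the terms of $\Sigma$ according to $O=X\cap X'$. Fix $O$ and
write $w_u=w(O+u)$, $w_{uv}=w(O+u+v)$, and $k_{uv}=k(O+u,O+u+v)$. Put
$\psi_u=f(O+u)+c$, with $c$ chosen so that
$\sum_uw_u\psi_u=Aw(O)/\Lambda(O)$. Then $\gamma_{uv}=k_{uv}-\psi_v$ is
symmetric in $u$ and $v$, and so
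\[
 k_{uv}k_{vu}=\gamma_{uv}^2+k_{uv}\psi_u+k_{vu}\psi_v-\psi_u\psi_v.
\]
By the second equation in \eqref{eq:flow} and by \eqref{eq:local},
\[
 \sum_{u\ne v}w_{uv}k_{uv}k_{vu}
 \ge2A\sum_uw_u\psi_u-\sum_{u\ne v}w_{uv}\psi_u\psi_v
 \ge\frac{A^2w(O)}{\Lambda(O)}.
\]
Sum over $O$, compare with the upper bound on $\Sigma$, and substitute the
value of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By continuity, we may assume that all marks are positive. Root $H$, and
root each component of an induced subforest at its top vertex. Put
$r=j+1$, $n=m-r$, and $w(O)=Z(V(H)\setminus O)$. By \eqref{eq:subsets},
$W_k=B_{m-k}$.

Let $|O|=n$ and $U=V(H)\setminus O$. Under the hard-core law on $H[U]$,
we have $w(O+u)/w(O)=1-p_u$ and $w(O+u+v)/w(O)=\Prob(u,v\notin S)$. Also
\[
 \sum_{u\ne v}\Prob(u,v\notin S)\psi_u\psi_v
 =\Bigl(\sum_v(1-p_v)\psi_v\Bigr)^2+\Var\Psi-\sum_v(1-p_v)\psi_v^2.
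\]
Hence Lemma~\ref{lem:cov} gives \eqref{eq:local} with
$\Lambda(O)=1-1/\Xi$, where $\Xi=\Xi(H[U])\ge2$. Choose the $r$-set $U$
with probability proportional to $Z(U)$. Lemma~\ref{lem:flow} and Jensen's
inequality give
\begin{equation}\label{eq:Xi}
 \frac{B_j^2}{B_{j-1}B_{j+1}}\ge\frac{m-j+1}{m-j}\,\E\frac{\Xi}{\Xi-1}
 \ge\frac{m-j+1}{m-j}\Bigl(1+\frac1{\E\Xi-1}\Bigr).
\end{equation}

Given $U$, sample $S$ from the hard-core law on $H[U]$. Then $\E\Xi-r$ is
the expected number of edges with child in $U$ and parent in
$U\setminus S$. Condition instead on $S$, and put $s=|S|$. The set
$U\setminus S$ is a uniform $(r-s)$-subset of the other $m-s$ vertices.
There is nothing to count if $s=r$. Otherwise put $\tau=(r-s)/(m-s)\le r/m$.

At most $s$ edges have their child in $S$, and each is counted with
probability $\tau$. At most $m-s-1$ edges avoid $S$, and together they
contribute at most $\tau(r-s-1)$. The conditional expectation is thus at
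most $\tau(r-1)$. Therefore $\E\Xi-1\le j+j(j+1)/m$, and \eqref{eq:Xi}
gives \eqref{eq:all}.
\end{proof}

\section{A nearly binomial variance bound}\label{sec:variance}
Fix a rooted forest of order $n$ and a common activity $0<t\le1$. Put
\[
 a=\frac t{1+t},\qquad z=\frac a{\log(1+t)},\qquad
 \beta=\frac{3(1-a)^2-z}{25}.
\]
Under the hard-core law on the subtree rooted at $v$, let $q_v\le a$ be
the probability that $v$ is occupied. Let $d_v$ be the mean size given
that $v$ is occupied, minus the mean size given that it is not. With sums
over the children $i$ of $v$, set
\[
 \ell_v=-\log(1-q_v),\qquad L_v=\sum_i\ell_i,\qquad u_v=\sum_iq_id_i.
\]
Then $q_v=t/(t+e^{L_v})$ and $d_v=1-u_v$.

Let $\eta_v$ indicate $v\in S$, and let $\eta_v^*$ indicate that the
parent of $v$ is in $S$, with $\eta^*_v=0$ at a root. Revealing parents
before children writes $K-\mu$ as a sum of martingale differences:
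\begin{equation}\label{eq:martingale}
 K-\mu=\sum_vd_v\bigl(\eta_v-q_v(1-\eta_v^*)\bigr).
\end{equation}
With $\pi_v=1-\E\eta_v^*\in[1-a,1]$, we therefore have
\begin{equation}\label{eq:moments}
 \mu=\sum_v\pi_vq_v,\qquad \Var K=\sum_v\pi_vq_v(1-q_v)d_v^2.
\end{equation}
We first deduce Theorem~\ref{thm:variance} from a scalar inequality, which
is proved afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Put $\lambda=\mu/n$. We use the known bound
$\lambda\ge t/(1+3t)$~\cite[Lemma 2.2]{LB}, which can be seen as follows.
At most $K$ vertices have an occupied child. If $v$ has an occupied parent
and no occupied child, exchanging the parent for $v$ is a
weight-preserving injection into the event $v\in S$. Hence
$\E|N(S)|\le2\mu$, and $\mu=t\,\E(n-K-|N(S)|)\ge t(n-3\mu)$.

This gives the second inequality of the theorem. It also gives
$\lambda\ge a/2$, so that $\lambda^2\ge(q_v-\lambda)^2$. By
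\eqref{eq:moments},
\begin{align*}
 \Var K-\mu(1-\lambda)
 &=\sum_v\Bigl\{\pi_v\bigl[q_v(1-q_v)(u_v^2-2u_v)-(q_v-\lambda)^2\bigr]
   -(1-\pi_v)\lambda^2\Bigr\}\\
 &\le\sum_v\pi_vq_v(1-q_v)(u_v^2-2u_v)-\sum_v(q_v-\lambda)^2.
\end{align*}
There are at least $\sum_{D_v\ge1}(D_v-1)$ childless vertices, and each
has $q_v=a$. Furthermore,
$(q-\lambda)^2+(D-1)(a-\lambda)^2\ge(1-1/D)(a-q)^2$ for $D\ge1$. Thus
$\Var K-\mu(1-\lambda)\le\sum_vC_v$, where $C_v=0$ for childless $v$, and
otherwise
\[
 C_v=\pi_vq_v(1-q_v)(u_v^2-2u_v)-(1-1/D_v)(a-q_v)^2.
\]

Define the potential
\[
 R_v=\frac{(q_vd_v-0.8z\ell_v)^2}{\ell_v}+\beta q_v,
\]
which is nonnegative by \eqref{eq:z} below. We claim that
\begin{equation}\label{eq:telescope}
 C_v/a+R_v\le\sum_iR_i+(\beta+z/25)q_v.
\end{equation}
For childless $v$, we have $q_v=z\ell_v=a$ and $d_v=1$, and equality
holds. For any other $v$, drop the subscript. Every vertex $i$ satisfies
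$z\ell_i\le q_i\le a$. This and Cauchy--Schwarz give
\[
 D\ge\frac{zL}a,\qquad
 \sum_iR_i\ge\frac{(u-0.8zL)^2}{L}+\beta zL,
\]
\[
 R-(\beta+z/25)q\le q\bigl[zu(u-0.4)+(q/\ell-z)(1-u)^2\bigr].
\]
Hence \eqref{eq:telescope} follows from Lemma~\ref{lem:scalar}. Summing it
over $v$ gives $\sum_vC_v\le a(\beta+z/25)\mu=\frac3{25}t\mu/(1+t)^3$.
\end{proof}

\begin{lemma}[The scalar inequality]\label{lem:scalar}
Let $L>0$, $u\in\mathbb R$, and $1-a\le\pi\le1$. Put
\[
 q=\frac t{t+e^L},\quad\chi=\frac qa,\quad N=zL,\quad
 \varepsilon=\frac q{-\log(1-q)}-z,\quad
 g=a(1-\chi)^2\Bigl(1-\frac aN\Bigr)_++\beta N.
\]
Then
\[
 J:=\pi\chi(1-q)(u^2-2u)+q\bigl[zu(u-0.4)+\varepsilon(1-u)^2\bigr]
 \le\frac{(u-0.8N)^2}{L}+g.
\]
\end{lemma}
\begin{proof}
The series $1/z=\sum_{k\ge0}a^k/(k+1)$ and the bound $a\le1/2$ give
\begin{equation}\label{eq:z}
 0.72<z\le1-a/2,\qquad z(1+a)\ge1,\qquad
 \beta\ge0.08-0.22a+0.12a^2\ge0.
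\end{equation}
Since $\frac{d}{da}\log z=\frac1a\bigl(1-\frac z{1-a}\bigr)\ge-\frac1{2a}$,
both $az$ and $az^2$ are largest at $a=1/2$. Thus $az<0.361$ and
$az^2<0.261$. In particular, $\pi(1-q)\ge1/4>0.6az$. We also need
\begin{equation}\label{eq:L}
 \chi(1-q)L\le\tfrac12,\qquad qL<0.28,\qquad
 0\le\varepsilon\le\min\{1-z,\ 3L/16\}.
\end{equation}
The first bound follows from $\chi(1-q)=(1+t)e^L/(t+e^L)^2$ and
\[
 (t+e^L)^2e^{-L}\ge(1+t)^2+L^2\ge2(1+t)L.
\]
For the second, the maximum of $L/(1+e^L)$ is the solution of
$xe^{x+1}=1$, and $0.28e^{1.28}>1$. For the third, $\varepsilon$ vanishes
at $L=0$. With $\ell=-\log(1-q)$, its derivative in $L$ is
$\frac q\ell(\frac q\ell-1+q)$, which lies between $0$ and
$(1-\frac q2)\frac q2\le\frac3{16}$.

\emph{Case 1: $u=-x\le0$.} We have
$\chi(1-q)+q(0.2z+\varepsilon)\le1-0.8az\le0.8z+0.2$. Hence
\[
 J\le0.78x^2/L+(1.6z+0.4)x+3L/32,
\]
and $(x+0.8zL)^2/L-J\ge0.22x^2/L-0.4x+0.23L\ge0$.

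\emph{Case 2: $0\le u\le1$.} The affine function
$-\pi(1-q)(2-u)+az(u-0.4)$ is at most $-(1-u)/2$, as one checks at the
endpoints. Thus $J\le\chi(1-u)(3L/32-u/2)$. If $J>0$, then $u<3L/16$, and
\[
 J\le3L/32<(0.576-3/16)^2L\le(u-0.8N)^2/L.
\]

In the remaining cases, write $u=1+y$ with $y\ge0$, and put $b=0.8N-1$.
The right side of the lemma is $(y-b)^2/L+g$, and
\begin{equation}\label{eq:Jy}
 J\le\chi\bigl[\pi(1-q)(y^2-1)+a(y^2+1.6zy+0.6z)\bigr].
\end{equation}

\emph{Case 3: $u\ge1$ and $N\le1$.} The constant term in \eqref{eq:Jy} is
negative, so
\[
 LJ\le0.78y^2+0.448y\le(y+0.2)^2\le(y-b)^2.
\]

\emph{Case 4: $u\ge1$ and $N\ge1$.} Now
$q/(1-q)\le te^{-1/z}=a(1+t)^{-1/t}\le1/4$, so $1-q\ge0.8$. We claim that
$J\le\chi Ay^2$, where $A=1-q+1.3a$. By \eqref{eq:Jy}, it suffices that
\[
 0.8\bigl[(1-\pi)y^2+\pi\bigr]+0.3ay^2-1.6azy-0.6az\ge0.
\]
This is affine in $\pi$, so we check $\pi=1$ and $\pi=1/2$. The product of
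the leading and constant coefficients is at least $0.174a$ in the first
case and at least $0.2a$ in the second. Since $(0.8az)^2<0.168a$, the
claim follows.

By Cauchy--Schwarz, $y^2\le(L+b_+^2/g)\bigl((y-b)^2/L+g\bigr)$. It remains
to show that
\begin{equation}\label{eq:final}
 \chi AL+\chi Ab_+^2/g\le1.
\end{equation}
By \eqref{eq:L}, $\chi AL\le0.864$. This settles $N\le1.25$, where
$b\le0$.

Suppose next that $N\ge1.6$. We have $1/\chi=a+e^{(N-a)/z}$ and
\[
 \frac{N-a}z=N+\sum_{k\ge1}a^k\Bigl(\frac N{k+1}-\frac1k\Bigr)
 \ge N+a\Bigl(\frac N2-1\Bigr).
\]
Therefore $e^{-N}/\chi\ge1+a(e^{-N}+N/2-1)\ge1$, that is,
$\chi\le e^{-N}$. For $1.6\le N\le2.5$ we also have
\begin{equation}\label{eq:endpoints}
 (1-e^{-N})^2(1-a/N)\ge(0.324-0.12a)N.
\end{equation}
Indeed, the left side divided by $N$ is unimodal, because $N$ times its
logarithmic derivative is the decreasing function
$2N/(e^N-1)+a/(N-a)-1$. Both sides are affine in $a$. So it suffices to
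check $N\in\{1.6,2.5\}$ and $a\in\{0,1/2\}$, using
$(1-e^{-1.6})^2>0.63$ and $(1-e^{-2.5})^2>0.84$.

Since $g$ increases with $N$, \eqref{eq:z} and \eqref{eq:endpoints} give
\begin{equation}\label{eq:g}
 g\ge0.08(1+1.3a)\min\{N,2.5\}\qquad(N\ge1.6).
\end{equation}
As $A\le1+1.3a$ and $A/z<2.3$, the left side of \eqref{eq:final} is at most
\[
 e^{-N}\Bigl[2.3N+\frac{12.5(0.8N-1)^2}{\min\{N,2.5\}}\Bigr].
\]
On $[1.6,2.5]$ the bracket equals $10.3N-20+12.5/N$. Bounding $1/N$ by its
chord shows that this is at most $7.175(N-1)<e^2(N-1)\le e^N$. For
$N=2.5+x$ with $x\ge0$, the bracket is
$10.75+10.3x+3.2x^2<12(1+x+x^2/2)<e^N$.

Finally, let $1.25<N\le1.6$. Fix $a$ and differentiate in $N$. We have
$(\log\chi)'=-(1-q)/z>-1.4$, so $\chi\le e^{-1.6+0.49}<1/3$ on this
interval. Consequently
\[
 (\log g)'\le\max\Bigl\{\frac{2.8\chi}{1-\chi}+\frac a{N(N-a)},\
 \frac1N\Bigr\}<2,\qquad(\log b^2)'=\frac{1.6}b>5.
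\]
Hence $\chi b^2/g$ is increasing. Its value at $N=1.6$ and \eqref{eq:g}
give $\chi Ab^2/g\le e^{-1.6}(0.28)^2/0.128<0.124$. Since
$0.864+0.124<1$, this proves \eqref{eq:final}.
\end{proof}

\begin{lemma}[Normal limit]\label{lem:clt}
Consider forests of orders $n\to\infty$, each at a common activity in
$(0,1]$, and suppose that $\Var K/n\to\sigma^2$. Then $(K-\mu)/\sqrt n$
converges in law to a centered normal variable of variance $\sigma^2$.
\end{lemma}
\begin{proof}
Put $Q_v=\sum_iq_i\le L_v$. H\"older's inequality gives
$|u_v|^3\le Q_v^2\sum_iq_i|d_i|^3$, and
$q_vQ_v^2\le L_v^2e^{-L_v}\le4/e^2<1$. By Minkowski's inequality,
$\|d\|=(\sum_vq_v|d_v|^3)^{1/3}$ satisfies
$\|d\|\le n^{1/3}+(4/e^2)^{1/3}\|d\|$. Thus $\|d\|^3=O(n)$, which gives
the Lyapunov condition for \eqref{eq:martingale}.

The sum of the conditional variances in \eqref{eq:martingale} is a
constant minus $\sum_vY_v\eta_v$, where $Y_v=\sum_iq_i(1-q_i)d_i^2$. We
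have $\sum_vY_v=O(n)$, and H\"older's inequality gives
$\sum_vq_vY_v^{3/2}=O(n)$. So the terms with $Y_v>\sqrt n$ have total
expectation $O(n^{3/4})$. By Lemma~\ref{lem:cov}, the sum of the other
terms has variance $O(n^{3/2})$. Hence the sum of the conditional
variances, divided by $n$, tends to $\sigma^2$ in probability. These two
conditions give the conclusion by the martingale central limit
theorem~\cite[Corollary 3.1]{HH}.
\end{proof}

\section{The exact margin at large order}\label{sec:exact}
Until the last subsection, $H$ ranges over unmarked forests of order
$m\to\infty$, the defect $\Delta_j$ refers to $H\circ K_1$, and $r=j+1$.

\subsection{Indices of linear size}
\begin{proposition}\label{prop:linear}
If $r/m\to x>0$, then $\limsup m\Delta_j\le3/100$.
\end{proposition}
\begin{proof}
By continuity, there is an activity $t_m\in(0,1]$ whose hard-core mean
$\mu$ on $H$ satisfies $\mu+t_m(m-\mu)=r$. Since $\mu\le t_mm$, we have
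$t_m\ge r/(2m)$. Pass to a subsequence on which $t_m\to t>0$,
$\mu/m\to\lambda$, and $\Var_{t_m}K/m\to\sigma^2$. Then
$x=\lambda+t(1-\lambda)$ and $1-\lambda\ge1/(1+t)$.

The density of $\nu$ with respect to this hard-core law is proportional to
$w(K)$, where $w(s)=\binom{m-s}{r-s}t_m^{-s}$. For $s<r$,
\[
 \frac{w(s+1)}{w(s)}=1-\frac{(1-t_m)(s-\mu)}{t_m(m-s)}.
\]
Put $\xi=(s-\mu)/\sqrt m$. It follows that
$w(s)/\max w-e^{-\gamma\xi^2/2}\to0$ uniformly for bounded $\xi$, where
$\gamma=(1-t)/(t(1-\lambda))$.

By Lemma~\ref{lem:clt}, $(K-\mu)/\sqrt m$ has a normal limit under the
hard-core law. Its square is uniformly integrable, because the second
moments also converge. Since $w/\max w\le1$, we conclude that
\[
 \frac{\E_\nu K}m\to\lambda,\qquad
 \frac{\Var_\nu K}m\to f(\sigma^2),\qquad f(s)=\frac s{1+\gamma s}.
\]
For $\sigma_0^2=\lambda(1-\lambda)$, we have
$f(\sigma_0^2)=\lambda(1-\lambda/x)$ and $f'(\sigma_0^2)=t^2/x^2$. Now
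\eqref{eq:moment}, the concavity of $f$, and Theorem~\ref{thm:variance}
give
\[
 \lim m\Delta_j=\frac{f(\sigma^2)-f(\sigma_0^2)}{(x-\lambda)^2}
 \le\frac{\sigma^2-\sigma_0^2}{x^2(1-\lambda)^2}
 \le\frac3{25}\,\frac{t\lambda(1-\lambda)}{x^2}\le\frac3{100}.
\]
The last step uses $(\lambda+t(1-\lambda))^2\ge4t\lambda(1-\lambda)$.
\end{proof}

\subsection{Growing sublinear indices}
\begin{proposition}\label{prop:sparse}
If $r\to\infty$ and $r/m\to0$, then $\limsup m\Delta_j\le1/40$.
\end{proposition}
\begin{proof}
All expectations are under $\nu$. For an independent set $S$ of size $s$,
let $X=X(S)$ be the set of vertices outside $S$ with no neighbor in $S$.
Put $\tau_s=(r-s)_+/(m-s)$, $\tau=\tau_s$, and $\tau'=\tau_{s+1}$. Then
$\nu(S+v)=\tau\nu(S)$ for $v\in X$. Hence the generator
\[
 \mathcal Lf(S)=\tau\sum_{v\in X}\bigl(f(S+v)-f(S)\bigr)
 +\sum_{v\in S}\bigl(f(S-v)-f(S)\bigr)
\]
is reversible and irreducible on the support of $\nu$. Choose $f$ with
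$-\mathcal Lf=K-\E K$. Put $h_v(S)=f(S+v)-f(S)$ for $v\in X$. For distinct
nonadjacent $u,v\in X$, put $h_{uv}(S)=h_u(S+v)-h_u(S)=h_{vu}(S)$. These
quantities occur only with the weights $\tau$ and $\tau\tau'$,
respectively. Unlabeled sums run over $X$, or over such ordered pairs.

\emph{Step 1: a Bochner identity.} By reversibility,
\[
 \E\,\tau\sum h_v=\Var K=\E(\mathcal Lf)^2
 =\E\,\tau\sum h_v\bigl(\mathcal Lf(S)-\mathcal Lf(S+v)\bigr).
\]
Since $X(S+v)=X\setminus N[v]$, the last difference equals
\[
 (1+\tau')h_v+(\tau-\tau')\sum_{u\in X}h_u+\tau'\sum_{u\in X\cap N(v)}h_u
 -\tau'\sum_{u\in X(S+v)}h_{uv}(S)+\sum_{u\in S}h_{uv}(S-u).
\]
Changing variables from $S$ to $S-u$ in the final sum gives
\begin{equation}\label{eq:bochner}
 \Var K=\E\,\tau\Bigl[(1+\tau')\sum h_v^2+(\tau-\tau')\Bigl(\sum h_v\Bigr)^2
 +2\tau'\sum_{uv\in E(H[X])}h_uh_v+\tau'\sum h_{uv}^2\Bigr].
\end{equation}
When $\tau>0$, we have $\tau-\tau'=(1-\tau')/(m-s)$. Also $|X|\le m-s$.
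With $p=\E K/r$, the first two terms in the bracket therefore sum to at
least
\[
 \sum h_v^2+\frac{(\sum h_v)^2}{m-s}\ge\sum h_v^2+2p\sum h_v-p^2(m-s).
\]
Write $h_v=(1-p)(1+\zeta_v)$ and $h_{uv}=(1-p)\zeta_{uv}$. Subtract
\eqref{eq:bochner} from $2\Var K=2\E\,\tau\sum h_v$, and use
$\E\,\tau|X|=rp$ and $\E\,\tau(m-s)=r(1-p)$. By \eqref{eq:moment},
\begin{equation}\label{eq:zeta}
 r(r-1)\Delta_j\le-\E\,\tau\Bigl[\sum\zeta_v^2+\tau'\sum\zeta_{uv}^2
 +2\tau'\sum_{uv\in E(H[X])}(1+\zeta_u)(1+\zeta_v)\Bigr].
\end{equation}

\emph{Step 2: eliminating $\zeta$.} Root $H$. For $v\in X$, let $X_v$ be
the set of its children in $X$, and put $n_v=|X_v|$. With
$\kappa=\sqrt{r/m}\to0$, we have $\tau'\le\kappa^2$. Hence
\[
 -2\tau'\zeta_u\le\kappa\zeta_u^2+\kappa\tau',\qquad
 -2\tau'\zeta_v\sum_{u\in X_v}\zeta_u
 \le\kappa\zeta_v^2+\kappa\tau'n_v\sum_{u\in X_v}\zeta_u^2.
\]
For distinct $u,u'\in X_v$, we have
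$\zeta_u(S)^2\le2\zeta_u(S+u')^2+2\zeta_{uu'}(S)^2$. The pair $(S+u',u)$
determines $u'$, since $u'$ is the only occupied neighbor of the parent of
$u$. As $\nu(S)\tau=\nu(S+u')$, it follows that
\[
 \E\,\tau\tau'\sum_{v\in X}n_v\sum_{u\in X_v}\zeta_u^2
 \le3\,\E\,\tau\sum\zeta_v^2+2\,\E\,\tau\tau'\sum\zeta_{uv}^2.
\]
Insert these bounds in \eqref{eq:zeta}. Once $\kappa<1/5$, the terms
$\zeta_{uv}^2$ can be discarded. Each remaining expression
$-(1-5\kappa)\zeta_v^2-2\tau'n_v\zeta_v$ is at most
$(\tau'n_v)^2/(1-5\kappa)$. Therefore
\begin{equation}\label{eq:hubs}
 r(r-1)\Delta_j\le\E\,\tau\tau'\sum_{v\in X}\sum_{u\in X_v}
 \Bigl(\frac{c_v}{1-5\kappa}-2+\kappa\Bigr),\qquad c_v=\tau'n_v.
\end{equation}

\emph{Step 3: switching.} The sets with $r-s<\sqrt r$ contribute
$O(r^{3/2}/m)$ to \eqref{eq:hubs}. Terms with $c_v\le1$ are eventually
negative. Consider any other term $(S,v,u)$, so that $n_v>m/r\to\infty$.

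Add to $S$ at most three vertices of $X_v\setminus\{u\}$, in all possible
ways. This produces pairs $(S',u)$ with $u\in X(S')$. Give such a pair the
weight $\nu(S')\tau_{|S'|}\tau_{|S'|+1}$. Uniformly over the terms
considered, their total weight is
\[
 (1+o(1))\,\nu(S)\tau\tau'\bigl(1+c_v+c_v^2/2+c_v^3/6\bigr).
\]
Different terms produce disjoint families of pairs, because $v$ is the
parent of $u$ and $S=S'\setminus N(v)$. Moreover,
$10(c-2)\le1+c+c^2/2+c^3/6$ for $c\ge0$: the difference is smallest at
$c=\sqrt{19}-1$, where it exceeds $2$. Thus
\[
 r(r-1)\Delta_j\le\bigl(\tfrac1{10}+o(1)\bigr)\E\,\tau\tau'|X|+o(r^2/m).
\]
Finally, $\E\,\tau\tau'|X|=\E\,\tau K\le r^2/(4(m-r))$.
\end{proof}

\subsection{Fixed indices}
\begin{proposition}\label{prop:fixed}
Fix $j\ge1$. For all sufficiently large $m$, we have
$\Delta_j<\Delta^*(m)$ unless $j=5$ and $H=K_{1,m-1}$.
\end{proposition}
\begin{proof}
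Let $i\in\{j-1,j,j+1\}$. For an edge set $A$, let $v(A)$ be the number of
vertices it covers. Inclusion--exclusion gives
$Z(U)=\sum_{A\subseteq E(H[U])}(-1)^{|A|}2^{|U|-v(A)}$. Averaging over
$U$,
\begin{equation}\label{eq:IE}
 2^{-i}T_i=\sum_{A\subseteq E(H)}(-1)^{|A|}
 \frac{(i)_{v(A)}}{2^{v(A)}(m)_{v(A)}}.
\end{equation}
Only sets with $v(A)\le j+1$ contribute.

Root $H$, and again let $D_w$ count the children of $w$. A disconnected
$A$ has at most $v(A)-2$ edges. A subtree that is not a star has at most
$v(A)-2$ leaves, and these determine it. There are at most $m^{k-1}$ stars
with $k\ge2$ edges that contain the parent of their center. Each of these
three classes contributes $O(m^{-2})$ to \eqref{eq:IE}.

The other nonempty sets join a vertex to some of its children. Summing
over them, with $y_w=1-D_w/(2m)\in[1/2,1]$, gives
\[
 2^{-i}T_i=1+\frac i{2m}\sum_w(y_w^{\,i-1}-1)+O(m^{-2}).
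\]
The sum over $w$ is bounded, since $\sum_wD_w<m$. Taking the second
difference in $i$ yields
\begin{equation}\label{eq:first}
 m\Delta_j=\frac14\sum_w\frac{D_w}m f_j(y_w)+O(m^{-1}),\qquad
 f_j(y)=y^{j-2}\bigl(j-1-(j+1)y\bigr).
\end{equation}
On $[1/2,1]$, we have $f_j\le0$ for $j\le3$. For $j\ge6$, the maximum of
$f_j$ is $\bigl(\frac{j-2}{j+1}\bigr)^{j-2}\le(4/7)^4<1/8$. For
$j\in\{4,5\}$, the function $f_j$ decreases strictly from $f_j(1/2)=1/8$.

Suppose that $\Delta_j\ge\Delta^*(m)$ along a sequence of forests. Since
$m\Delta^*(m)\to1/32$, \eqref{eq:first} forces $j\in\{4,5\}$. It also
forces a vertex $o$ of degree $D=m-1-b$ with $b=o(m)$. By
\eqref{eq:star}, it suffices to show that for $b\ge1$ the defect is
eventually smaller than that of the full star at the same index.

Let $H'$ be obtained by deleting the $b'\le b$ edges that do not meet $o$.
Consider the terms of \eqref{eq:IE} that contain a deleted edge. The
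single edges contribute $-b'(i)_2/(4(m)_2)$. There are $O(bm^{v-3})$ other
sets on $v$ vertices with exactly one deleted edge, and $O(b^2m^{v-3})$
with at least two. These contribute $O(b^2/m^3)$. Hence
\[
 \Delta_j(H)=\Delta_j(H')-\frac{b'}{2m(m-1)}+o(b/m^2).
\]

By \eqref{eq:IE}, $m\Delta_j(H')=\varphi(D/m,1/m)$ for a rational function
$\varphi$ that is smooth near $(1,0)$. By \eqref{eq:first},
$\varphi(\xi,0)=\xi f_j(1-\xi/2)/4$. Its derivative at $\xi=1$ is
$1/32-f_j'(1/2)/8\ge1/32$. The mean value theorem now gives
\[
 \Delta_j(H)\le\Delta_j(K_{1,m-1})-\bigl(\tfrac1{32}-o(1)\bigr)\frac b{m^2},
\]
as required.
\end{proof}

\subsection{Isolated vertices and the end of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
First consider forests without isolated vertices, that is, coronas. A
sequence of counterexamples with $m\to\infty$ would have
$\liminf m\Delta_j\ge1/32$. On a subsequence, either $j$ is constant, or
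$j\to\infty$ with $j/m\to0$, or $j/m$ has a positive limit. Since $1/40$
and $3/100$ are both less than $1/32$,
Propositions~\ref{prop:linear}--\ref{prop:fixed} exclude all three
possibilities. Equality for the star corona is \eqref{eq:star}.

For a well-covered forest $F$ with $n=\alpha(F)\ge1$, let
$\delta=\delta(F)$ be the maximum of $0$ and all its defects. We claim that
\begin{equation}\label{eq:isolate}
 (n+1)^{5/4}\delta(F\sqcup K_1)\le n^{5/4}\delta(F).
\end{equation}
Fix $1\le j\le n$, and put $x=T_{j-1}$, $y=T_j$, and $k=n+1-j$. The
normalized coefficients $T'$ of $F\sqcup K_1$ satisfy
$(n+1)T'_j=ky+jx$ and
\begin{align*}
 (n+1)T'_{j-1}&\le\tfrac xy\bigl[(k+1)y+(j-1)(1+\delta)x\bigr],\\
 (n+1)T'_{j+1}&\le\tfrac yx\bigl[(k-1)(1+\delta)y+(j+1)x\bigr].
\end{align*}
By \eqref{eq:growth}, $(x+y)/(ky+jx)\ge3/(2n+2)$. Applying the
arithmetic--geometric mean inequality to the two brackets gives
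\[
 \frac{T'_{j-1}T'_{j+1}}{(T'_j)^2}
 \le\Bigl(1+\frac\delta2\Bigl(1-\frac3{2n+2}\Bigr)\Bigr)^2.
\]
Theorem~\ref{thm:all} gives $\delta\le1/(n+1)$. Hence
$\delta(F\sqcup K_1)\le\delta\bigl(1-\frac5{4(n+1)}\bigr)$, and
Bernoulli's inequality proves \eqref{eq:isolate}.

Now let $F=(H\circ K_1)\sqcup sK_1$ with $s\ge1$ and $h=|V(H)|$. If $h=0$,
all defects vanish. Otherwise, \eqref{eq:isolate} gives
$m^{5/4}\delta(F)\le h^{5/4}\delta(H\circ K_1)$. The right side is at most
$h^{5/4}\Delta^*(h)$ for large $h$, and it is bounded for the remaining
$h$. The function $m^{5/4}\Delta^*(m)$ is eventually strictly increasing
and tends to infinity. Since $h<m$, we obtain $\delta(F)<\Delta^*(m)$ for
all large $m$.

The last assertion of the theorem holds because $32m\Delta^*(m)$ is less
than $1$ and tends to $1$.
\end{proof}

\section{Limits beyond forests}\label{sec:limits}
The base cannot be an arbitrary bipartite graph. The next example uses two
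competing phases, as in the non-unimodal bipartite graphs of Bhattacharyya
and Kahn~\cite{BK}. Every corona is very well covered, so the example also
contradicts the unimodality conjecture of Levit and Mandrescu for that
class; see~\cite{LM07,BC}.

\begin{proposition}[A non-unimodal bipartite corona]
There are connected bipartite graphs $H$ for which $I(H\circ K_1;x)$ is
not unimodal.
\end{proposition}
\begin{proof}
Obtain $H$ from $K_{a,b}$ by attaching a pendant vertex to each vertex of
the class of size $a$. Then $I(H;t)=(1+2t)^a+((1+t)^b-1)(1+t)^a$, and
\[
 I(H\circ K_1;x)=(1+x)^{a+b}(1+3x)^a+(1+x)^a(1+2x)^{a+b}
 -(1+x)^{a+b}(1+2x)^a.
\]
Take $b=\lfloor a\log(4/3)/\log(3/2)\rfloor$ and let $a\to\infty$. At
$x=1$, the first two terms are within a factor $3/2$ of each other. Call
the larger value $M$. The third term is exponentially smaller than $M$.

After normalization, the first two terms generate sums of independent
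Bernoulli variables. Their means differ by $(2b-a)/12>a/30$. Within
$O(\sqrt a)$ of each mean there is a coefficient of order at least $M/a$.
By Hoeffding's inequality, the coefficient midway between the means is
exponentially smaller than $M$.
\end{proof}

\section{Further questions}
We expect that $\Delta_j<1/(32m)$ holds for every $m$. This is proved here
only for $m\ge m_0$. For arbitrary marks in $[0,1]$,
Theorem~\ref{thm:all} and the star corona place the best constant $C$ in
$\Delta_j\le C/m$ between $1/32$ and $1$, and its value remains open.

In Theorem~\ref{thm:variance}, the constant $22/25$ cannot be raised above
$1-e^{-3}$, as stars of order $n$ at activity $3/n$ show. It would be
interesting to know whether $1-e^{-3}$ is admissible.

\begin{thebibliography}{99}
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant,
Log-concave polynomials III: Mason's ultra-log-concavity conjecture for
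independent sets of matroids, arXiv:1811.01600.
\bibitem{BeH} A. Bendjeddou and L. Hardiman, Lorentzian polynomials and
the independence sequences of graphs, \emph{Bull. Lond. Math. Soc.}
\textbf{57} (2025).
\bibitem{BK} A. Bhattacharyya and J. Kahn, A bipartite graph with
non-unimodal independent set sequence, \emph{Electron. J. Combin.}
\textbf{20} (2013).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, Spectral
gap estimates for interacting particle systems via a Bochner-type
identity, \emph{J. Funct. Anal.} \textbf{232} (2006), 222--258.
\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials,
\emph{Ann. of Math.} \textbf{192} (2020), 821--891.
\bibitem{BC} J. I. Brown and B. Cameron, On the unimodality of
independence polynomials of very well-covered graphs, \emph{Discrete
Math.} \textbf{341} (2018), 1138--1143.
\bibitem{CP} S. H. Chan and I. Pak, Log-concave poset inequalities,
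arXiv:2110.10740.
\bibitem{CYYZ} X. Chen, X. Yang, Y. Yin, and X. Zhang, Spectral
independence beyond total influence on trees and related graphs,
arXiv:2404.04668.
\bibitem{CW} Z. Chen and S. Wang, High-dimensional ultra-log-concave
distributions, arXiv:2609.23994.
\bibitem{EHSV} C. Efthymiou, T. P. Hayes, D. \v{S}tefankovi\v{c}, and
E. Vigoda, Optimal mixing via tensorization for random independent sets on
arbitrary trees, in \emph{APPROX/RANDOM 2023}.
\bibitem{FLNYZ} E. X. Fang, J. Lu, E. Nevo, Y. Yao, and H. Zheng,
Unimodality of independence polynomials for sufficiently large forests,
arXiv:2609.20961.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and
Its Application}, Academic Press, 1980.
\bibitem{LB} V. E. Levit, Barrier log-concavity of large forests,
arXiv:2610.22098.
\bibitem{L} V. E. Levit, Variance bounds and strict log-concavity for
forest coronas, arXiv:2610.41102.
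\bibitem{LM04} V. E. Levit and E. Mandrescu, Very well-covered graphs with
log-concave independence polynomials, \emph{Carpathian J. Math.}
\textbf{20} (2004), 73--80.
\bibitem{LM07} V. E. Levit and E. Mandrescu, Independence polynomials and
the unimodality conjecture for very well-covered, quasi-regularizable, and
perfect graphs, in \emph{Graph Theory in Paris}, Birkh\"auser, 2007,
243--254.
\bibitem{LVZ} W. Li, K. Vallier, and T. Zhang, Unimodality of forest
independence polynomials, arXiv:2610.07943.
\bibitem{LT} L. L. Liu and H. Tang, Lorentzian polynomials and
log-concavity of the independence polynomials of graphs, arXiv:2609.37553.
\end{thebibliography}
\end{document}
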